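\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cof}{cof}

\title{\textbf{Sharp rearrangement estimates for entire solutions of Monge-Amp\`ere equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimensions $n\ge3$, we determine the optimal bound for the uniform distance from an entire convex function $u$ to the unimodular convex quadratic polynomials in terms of the distribution of its Monge-Amp\`ere defect measure. The defect may have infinite mass, and the sharp estimate of Jin, Tu and Xiong corresponds to a bound on the total mass alone. Whenever our bound is finite, $u$ has a quadratic asymptote $P$, and we compare $u-P$ with radial solutions. The rearrangement of $(P-u)_+$ satisfies a pointwise comparison of Talenti type. For $(u-P)_+$ the pointwise comparison is false, but the comparison of concentrations holds. As applications, we obtain sharp $L^q$ estimates and explicit optimal constants for defects of weak $L^\theta$ type, $1\le\theta<n/2$.

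\medskip
\noindent{\it Keywords}: Alexandrov estimates, Monge-Amp\`ere equation, entire solution, rearrangement, Brunn-Minkowski inequality.

\medskip
\noindent{\it MSC (2020)}: Primary 35J96; Secondary 35B45, 35B51.
\end{abstract}

\section{Introduction}

How far can a convex function $u:\R^n\to\R$ be from the quadratic polynomials, given the size of the difference between its Monge-Amp\`ere measure $\M u$ and the Lebesgue measure $\LL$? We answer this question when size is measured by the distribution of that difference.

Throughout, $n\ge3$, $\omega_n=|B_1|$ and $Q(x)=\frac12|x|^2$. Let $\PP$ be the set of convex quadratic polynomials with Hessian determinant $1$. Write
\[
\mu:=\M u-\LL=\mu_+-\mu_-
\]
for the defect measure and its Jordan decomposition. Jin, Tu and Xiong \cite{JTX}, building on their estimates in bounded domains \cite{JTX0}, proved that if $|\mu|(\R^n)=\omega_na^n<\infty$, then
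\begin{equation}\label{eq:JTX}
\inf_{P\in\PP}\|u-P\|_{L^\infty(\R^n)}\le 2^{-\frac2n}d_{n,0}\,a^2,\qquad
d_{n,0}=\frac{\Gamma(\frac1n)\Gamma(\frac{n-2}n)}{2n\Gamma(\frac{n-1}n)},
\end{equation}
with the best constant. They also showed that $u$ has an asymptote $P\in\PP$, and that $|u-P|\le d_{n,0}a^2$. The extremals of the latter bound are the isolated singularity and obstacle solutions
\[
W_a(x)=\int_0^{|x|}(r^n+a^n)^{\frac1n}\ud r,\qquad W_a^*(x)=\int_0^{|x|}(r^n-a^n)_+^{\frac1n}\ud r .
\]

To go beyond the total mass, let $\rad E:=(|E|/\omega_n)^{1/n}$ be the volume radius of a set $E$. Define the \emph{profiles} of $u$ by
\[
m_\pm(r):=\omega_n^{-1}\sup\{\mu_\pm(E):\ E\text{ Borel},\ \rad E\le r\},
\]
and put
\begin{equation}\label{eq:V}
V_+(r):=\int_r^\infty\Big[(y^n+m_+(y))^{\frac1n}-y\Big]\ud y,\qquad
V_-(r):=\int_r^\infty\Big[y-(y^n-m_-(y))^{\frac1n}\Big]\ud y .
\end{equation}
These quantities are unchanged by unimodular affine transformations and by the addition of affine functions. We regard functions of $r$ as radial functions on $\R^n$ when convenient. A pair $(m_+,m_-)$ is \emph{admissible} if both functions are finite, non-negative, continuous, non-decreasing and concave in the variable $r^n$, and $m_-(r)\le r^n$. Finite profiles are admissible, because $\omega_nm_\pm(r)$ is the singular mass of $\mu_\pm$ plus the integral over $B_r$ of its rearranged density, and $\mu_-\le\LL$.

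We begin with the optimal deviation bound.

\begin{Theorem}\label{thm:deviation}
Every convex function $u:\R^n\to\R$ satisfies
\begin{equation}\label{eq:deviation}
\inf_{P\in\PP}\|u-P\|_{L^\infty(\R^n)}\le\frac{V_+(0)+V_-(0)}2 .
\end{equation}
For every admissible pair $(m_+,m_-)$, the right-hand side, whether finite or not, is the supremum of the left-hand side over all $u$ whose profiles are at most $m_+$ and $m_-$.
\end{Theorem}

If $\mu_\pm(\R^n)=\omega_na_\pm^n$, then $m_\pm\le a_\pm^n$ and $V_\pm(0)\le d_{n,0}a_\pm^2$. Thus \eqref{eq:deviation} contains \eqref{eq:JTX}. In general, its right-hand side is finite exactly when
\begin{equation}\label{eq:finite}
\int_1^\infty\frac{m_+(r)+m_-(r)}{r^{n-1}}\ud r<\infty,
\end{equation}
that is, when $\mu$ is the sum of a finite measure and a function in the Lorentz space $L^{n/2,1}(\R^n)$. For $n=2$ this integral diverges unless $\mu=0$, and we do not treat that dimension.

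Under \eqref{eq:finite}, we control the whole distribution of the deviation. The radial models are the convex functions
\[
U_+:=Q-V_+,\qquad U_-:=Q+V_-,\qquad \M U_\pm(\overline{B_r})=\omega_n\big(r^n\pm m_\pm(r)\big).
\]
For a function $g$ on $\R^n$, let $g^\#(r):=\inf\{t\ge0:\rad\{g>t\}\le r\}$. This is the symmetric decreasing rearrangement of $g_+$.

\begin{Theorem}\label{thm:comparison}
Let $u:\R^n\to\R$ be a convex function satisfying \eqref{eq:finite}.
\begin{itemize}
\item[(i)] (\emph{Quadratic asymptote}) There is a unique $P\in\PP$ such that $u-P\to0$ at infinity.
\item[(ii)] (\emph{Comparison}) For every $r\ge0$,
\begin{equation}\label{eq:comparison}
(P-u)^\#(r)\le V_+(r),\qquad \int_{B_r}(u-P)^\#\ud x\le\int_{B_r}V_-\ud x .
\end{equation}
In particular, $-V_+(0)\le u-P\le V_-(0)$ in $\R^n$.
\item[(iii)] (\emph{Extremals}) The functions $U_+$ and $U_-$ give equality for all $r$ in the first and second inequality, respectively. Conversely, if $\sup(P-u)=V_+(0)>0$, then $u=U_+$ up to a unimodular affine transformation and the addition of an affine function. If $\sup(u-P)=V_-(0)>0$, then $u=U_-$ in the same sense.
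\end{itemize}
\end{Theorem}

One would like both inequalities in \eqref{eq:comparison} to be pointwise. This is not possible, even for smooth, compactly supported defects.

\begin{Theorem}\label{thm:counter}
There is a smooth convex function $u$ with $u-Q\to0$ at infinity, $0<\det D^2u\le1$ in $\R^n$ and $\det D^2u=1$ outside $B_1$, such that $(u-Q)^\#(2)>V_-(2)$.
\end{Theorem}

We record two applications, in which $P$ is the asymptote of $u$. The first extends the constant $d_{n,0}$ to a scale of defects of possibly infinite mass. Here $\mathrm B$ is Euler's Beta function.

\begin{Corollary}\label{cor:weak}
Let $1\le\theta<n/2$, and suppose that $m_\pm(r)\le a_\pm^{n/\theta}r^{n-n/\theta}$ for all $r>0$. Then
\[
-\frac1{2n}\mathrm B\Big(1-\frac{2\theta}n,\frac{2\theta-1}n\Big)a_+^2\ \le\ u-P\ \le\ \frac1{2n}\mathrm B\Big(1-\frac{2\theta}n,\frac1n\Big)a_-^2 ,
\]
and both constants are optimal under this hypothesis.
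\end{Corollary}

For $\theta=1$ both constants equal $d_{n,0}$. By H\"older's inequality, the corollary applies to $\det D^2u=f$ whenever $f-1\in L^\theta(\R^n)$, with $\omega_na_\pm^n=\int(f-1)_\pm^\theta$.

The second application concerns the finite mass setting of \cite{JTX}. Of the two extremals of the uniform estimate, only one is extremal in $L^q$.

\begin{Corollary}\label{cor:Lq}
Let $|\mu|(\R^n)=\omega_na^n\in(0,\infty)$ and $\frac n{n-2}<q<\infty$. Then
\[
\|u-P\|_{L^q(\R^n)}\le\|W_1^*-Q+d_{n,0}\|_{L^q(\R^n)}\,a^{2+\frac nq}.
\]
Equality holds if and only if $u=W_a^*$ up to a unimodular affine transformation and the addition of an affine function.
\end{Corollary}

Quadratic asymptotics of entire solutions go back to Caffarelli-Li \cite{CL}. For continuous densities tending to $1$ at a power rate, see Bao-Li-Zhang \cite{BLZ} and Liu-Bao \cite{LB}. Our proof of Theorem \ref{thm:comparison}(i) follows \cite{CL,JTX} in comparing $u$ with solutions of $\det D^2\varphi=1$ on large sections. The local estimate that we need is obtained by an iteration of De Giorgi type.

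Comparison by rearrangement is due to Talenti \cite{T76}. For the Monge-Amp\`ere Dirichlet problem with zero boundary values, Talenti \cite{T81} and Tso \cite{Tso} symmetrized the convex sublevel sets of the solution by mean width; see Porricelli-Salerno \cite{PS} for a quantitative version. The level sets of $u-P$ need not be convex, so we argue differently. We apply the Brunn-Minkowski inequality to the level sets of $Q-u$ and $u^*-Q$, where $u^*$ is the Legendre transform. Such a use of that inequality for infimal convolutions and Kantorovich potentials is known; see \cite{CGM,DMR}. Here it is combined with the volume distortion of the gradient map and with a truncation. The situation for $(u-P)_+$ resembles the one found by Ferone-Volzone \cite{FV} for the fractional Laplacian, where concentrations can be compared although the pointwise comparison fails.

Section \ref{sec:rearr} contains the rearrangement estimates, and Section \ref{sec:local} the local estimates used to find the asymptote. The results stated above are proved in Section \ref{sec:proofs}.

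\section{Rearrangement estimates}\label{sec:rearr}

Let $v:\R^n\to\R$ be such that $Q-v$ is convex and $v\to0$ at infinity. Define
\begin{equation}\label{eq:psi}
\psi(p):=\max_{x\in\R^n}\Big(v(x)-\frac12|x-p|^2\Big),\qquad\text{so that}\quad Q+\psi=(Q-v)^* .
\end{equation}
Then $\psi\ge v$, $\sup\psi=\sup v$, and $\psi\to0$ at infinity. Both functions are Lipschitz, since a bounded semiconvex or semiconcave function on $\R^n$ is Lipschitz. On the set $G$ of differentiability points of $\psi$, the unique maximizer in \eqref{eq:psi} is $X(p):=p+\nabla\psi(p)$, and
\begin{equation}\label{eq:X}
p\in\partial(Q-v)(X(p)),\qquad v(X(p))=\psi(p)+\tfrac12|\nabla\psi(p)|^2 .
\end{equation}
In the rest of this section we assume $\sup v>0$ and write $\Psi:=\psi^\#$.

We use some standard facts on rearrangements (see \cite[Chapter 2]{BS} for background). Let $g\in\{v,\psi\}$. The function $g^\#$ is Lipschitz. For $0<t\le\max g$, we have $g^\#(r)\ge t$ if and only if $\rad\{g\ge t\}\ge r$. To deal with level sets of positive measure, we rank points by the value of $g$ and break ties by the first coordinate:
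\[
\varrho_g(x):=\rad\{y:\ g(y)>g(x),\ \text{or } g(y)=g(x)\text{ and }y_1\ge x_1\}\qquad\text{if }g(x)>0,
\]
and $\varrho_g(x):=\infty$ otherwise. Since ties now occur only on null sets,
\begin{equation}\label{eq:rank}
g=g^\#\circ\varrho_g\ \text{ on }\{g>0\},\qquad \rad\{\varrho_g\le a\}=\min\big\{a,\rad\{g>0\}\big\}.
\end{equation}
For $0<\lambda<\rad\{\psi>0\}$, set $F_\lambda:=G\cap\{\varrho_\psi\le\lambda\}$. Then $\varrho_\psi$ on $F_\lambda$ has the same distribution as $|p|$ on $B_\lambda$.

We shall also use Hardy's lemma: if $\alpha,\beta\ge0$ and $\int_0^\lambda\alpha\le\int_0^\lambda\beta$ for all $\lambda>0$, then $\int_0^\infty\alpha h\le\int_0^\infty\beta h$ for every non-increasing $h\ge0$.

\begin{Lemma}\label{lem:BM}
If $p\in G$ and $\psi(p)>0$, then
\begin{equation}\label{eq:BM}
\varrho_v(X(p))+|\nabla\psi(p)|\le\varrho_\psi(p).
\end{equation}
If $\nabla\psi(p)\ne0$, the first term may be replaced by $\rad\{v\ge v(X(p))\}$. Moreover,
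\begin{equation}\label{eq:BM2}
\Psi(q)\ge v^\#(y)-\tfrac12(q-y)^2\qquad\text{for }0\le y\le q .
\end{equation}
\end{Lemma}

\begin{proof}
If $\nabla\psi(p)\ne0$, then \eqref{eq:psi} and \eqref{eq:X} give
\[
\{v\ge v(X(p))\}+B_{|\nabla\psi(p)|}\subset\{\psi>\psi(p)\},
\]
where the ball is open. The Brunn-Minkowski inequality yields the stronger form of \eqref{eq:BM}. If $\nabla\psi(p)=0$, then $X(p)=p$ and $v(p)=\psi(p)$. Since $\psi\ge v$, the set defining $\varrho_v(p)$ is contained in the set defining $\varrho_\psi(p)$. This proves \eqref{eq:BM}.

For \eqref{eq:BM2}, we may assume that its right-hand side $t$ is positive. The set $\{\psi\ge t\}$ contains $\{v\ge v^\#(y)\}+\overline{B_{q-y}}$, so its volume radius is at least $q$.
\end{proof}

\begin{Lemma}\label{lem:coarea}
For $k\in\{0,1\}$ and $0<\lambda<\rad\{\psi>0\}$,
\[
\int_{F_\lambda}\varrho_\psi^k\,|\nabla\psi|\ud p\ge n\omega_n\int_0^\lambda q^{n-1+k}|\Psi'(q)|\ud q .
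\]
\end{Lemma}

\begin{proof}
Up to a null set, $F_\lambda$ contains $\{\psi>\Psi(\lambda)\}$. On $\{\psi=t\}$ we have $\varrho_\psi\ge\rad\{\psi>t\}$. By the coarea formula and the isoperimetric inequality, the left-hand side is at least
\[
n\omega_n\int_{\Psi(\lambda)}^{\Psi(0)}\big(\rad\{\psi>t\}\big)^{n-1+k}\ud t .
\]
Now substitute $t=\Psi(q)$.
\end{proof}

The next proposition gives both halves of \eqref{eq:comparison}.

\begin{Proposition}\label{prop:main}
Let $s:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with $s(q)\le q$ and $\Psi_0(r):=\int_r^\infty(q-s(q))\ud q<\infty$. Assume that
\begin{equation}\label{eq:H}
s(\rad F)\le\rad E
\end{equation}
for all Borel sets $F\subset G$ and $E\supset X(F)$ of finite measure. Then, for all $r\ge0$:
\begin{itemize}
\item[(a)] $v^\#(r)\le\int_0^\infty\big(\max\{q,r\}-\max\{s(q),r\}\big)\ud q$;
\item[(b)] $\int_{B_r}\Psi\le\int_{B_r}\Psi_0$.
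\end{itemize}
Furthermore:
\begin{itemize}
\item[(c)] if $s(q)<q$ for all $q>0$ and $\max\psi=\Psi_0(0)$, then $\psi=\Psi_0(|\cdot-p_0|)$ for some $p_0\in\R^n$.
\end{itemize}
\end{Proposition}

\begin{proof}
\textbf{Step 1. A comparison of distributions.}
Let $0<\lambda<\rad\{\psi>0\}$ and $a\ge0$. Apply \eqref{eq:H} with $E=\{\varrho_v\le a\}$ and $F=F_\lambda\cap X^{-1}(E)$. By \eqref{eq:rank}, $s(\rad F)\le a$. Also $\rad F\le\lambda$. Hence
\begin{equation}\label{eq:dist}
|\{p\in F_\lambda:\varrho_v(X(p))\le a\}|\le|\{p\in B_\lambda:s(|p|)\le a\}| .
\end{equation}
As $|F_\lambda|=|B_\lambda|$, every continuous non-decreasing function $H$ satisfies
\begin{equation}\label{eq:dom}
\int_{F_\lambda}H\big(\varrho_v(X(p))\big)\ud p\ge\int_{B_\lambda}H\big(s(|p|)\big)\ud p .
\end{equation}
If $H$ is constant on $[0,R]$, then \eqref{eq:dom} uses \eqref{eq:dist} only for $a\ge R$.

\step{Step 2. Proof of (a).}
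Assume $t:=v^\#(r)>0$, and put $R:=\rad\{v\ge t\}\ge r$. Let $\tilde v:=\min\{v,t\}$. The function $Q-\tilde v=\max\{Q-v,Q-t\}$ is convex, so the preceding constructions apply to $\tilde v$. We mark them with a tilde.

For $a\ge R$, the set $E=\{\varrho_{\tilde v}\le a\}$ contains $\{v\ge t\}$. If $p\in G\cap\tilde G$ and $X(p)\notin E$, then $v(X(p))<t$. In this case $X(p)$ is also a maximizer in the definition of $\tilde\psi(p)$, so $\tilde X(p)=X(p)\notin E$. Thus $\tilde X^{-1}(E)\subset X^{-1}(E)$ up to a null set. It follows that \eqref{eq:dist} holds for $\tilde v$ when $a\ge R$, and therefore \eqref{eq:dom} holds for $\tilde v$ with $H(y)=\max\{y,R\}$.

Every non-empty set $\{\tilde v\ge t'\}$ has volume radius at least $R$. Lemma \ref{lem:BM}, in its stronger form where $\nabla\tilde\psi\neq0$, therefore gives
\[
\max\{\varrho_{\tilde v}\circ\tilde X,R\}+|\nabla\tilde\psi|\le\max\{\varrho_{\tilde\psi},R\}\qquad\text{on }\tilde F_\lambda .
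\]
We integrate over $\tilde F_\lambda$, and use \eqref{eq:dom} and Lemma \ref{lem:coarea} with $k=0$:
\[
\int_0^\lambda q^{n-1}|\tilde\Psi'|\ud q\le\int_0^\lambda q^{n-1}\big(\max\{q,R\}-\max\{s(q),R\}\big)\ud q .
\]
This extends to all $\lambda>0$, since $\tilde\Psi$ vanishes beyond $\rad\{\tilde\psi>0\}$. Hardy's lemma with $h(q)=q^{1-n}$ yields
\[
t=\tilde\Psi(0)\le\int_0^\infty\big(\max\{q,R\}-\max\{s(q),R\}\big)\ud q .
\]
The integrand is non-increasing in $R$, and (a) follows.

\step{Step 3. Proof of (b).}
We now take $H(y)=\frac12y^2-v^\#(y)$. By \eqref{eq:X}, \eqref{eq:rank} and \eqref{eq:BM}, on $F_\lambda$ we have
\[
H(\varrho_v\circ X)\le\tfrac12\big(\varrho_\psi-|\nabla\psi|\big)^2-\psi-\tfrac12|\nabla\psi|^2
=\tfrac12\varrho_\psi^2-\Psi(\varrho_\psi)-\varrho_\psi|\nabla\psi| .
\]
On the other hand, \eqref{eq:BM2} with $y=s(q)$ gives
\[
H(s(q))\ge\tfrac12q^2-\Psi(q)-q\,(q-s(q)).
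\]
When these are inserted in \eqref{eq:dom}, the first two terms on each side have the same integral. Hence $\int_{F_\lambda}\varrho_\psi|\nabla\psi|\le\int_{B_\lambda}|p|\,|\Psi_0'(|p|)|$. By Lemma \ref{lem:coarea} with $k=1$,
\[
\int_0^\lambda q^n|\Psi'|\ud q\le\int_0^\lambda q^n|\Psi_0'|\ud q ,
\]
and this again extends to all $\lambda>0$. Since $\int_{B_r}\Psi=\omega_n\int_0^\infty\min\{q,r\}^n|\Psi'|\ud q$, and likewise for $\Psi_0$, Hardy's lemma with $h(q)=\min\{1,r/q\}^n$ proves (b).

\step{Step 4. Proof of (c).}
Lemmas \ref{lem:BM} and \ref{lem:coarea}, together with \eqref{eq:dom} for $H(y)=y$, give
\begin{equation}\label{eq:chain}
n\omega_n\int_0^\lambda q^{n-1}|\Psi'|\le\int_{F_\lambda}|\nabla\psi|\le\int_{F_\lambda}(\varrho_\psi-\varrho_v\circ X)\le n\omega_n\int_0^\lambda q^{n-1}|\Psi_0'| .
\end{equation}
The inequality between the outer terms holds for all $\lambda>0$. Integrated against $\lambda^{-n}\ud\lambda$, it becomes $\Psi(0)\le\Psi_0(0)$, which is an equality by assumption. Therefore $\Psi=\Psi_0>0$, and \eqref{eq:chain} consists of equalities for every $\lambda$.

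Equality in the last step forces equality in \eqref{eq:dist} for all $a$. In particular, $\varrho_v\circ X\le s(\lambda)$ a.e.\ on $F_\lambda$. Letting $\lambda$ range over the rationals, we get $\varrho_v\circ X\le s(\varrho_\psi)$ a.e.\ on $\{\psi>0\}$. The two sides have the same integral over each $F_\lambda$, so they coincide a.e. Equality in the middle step now gives $|\nabla\psi|=|\Psi_0'(\varrho_\psi)|$ a.e.\ on $\{\psi>0\}$.

Since $\Psi_0\in C^1$ and $\Psi_0'<0$ on $(0,\infty)$, the function $\varrho_\psi=\Psi_0^{-1}\circ\psi$ is continuous on $\{\psi>0\}$. Where it is positive, it is locally Lipschitz with $|\nabla\varrho_\psi|=1$ a.e. It tends to infinity as $\psi\downarrow0$. If $p_0$ is a maximum point of $\psi$, we conclude along rays from $p_0$ that $\psi>0$ everywhere and $\varrho_\psi\le|\cdot-p_0|$. Thus $\psi\ge\Psi_0(|\cdot-p_0|)$. These two continuous functions have the same distribution, so they are equal.
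\end{proof}

\section{A local decay estimate}\label{sec:local}

In this section $u$ is an entire convex function satisfying \eqref{eq:finite}. Set
\[
m:=1+m_++m_-,\qquad \tau(r):=\int_r^\infty m(y)y^{1-n}\ud y .
\]
Then $|\mu|(E)\le\omega_nm(\rad E)$ for every Borel set $E$. As $m$ is non-decreasing, $m(r)r^{2-n}\le C(n)\tau(r)\to0$ as $r\to\infty$. Fix $r_0\ge1$ such that $m(r)\le r^n$ for $r\ge r_0$.

\begin{Lemma}\label{lem:weak}
Let $\Omega$ be a bounded convex domain on whose boundary $u$ is constant. Let $\varphi$ be the convex solution of $\M\varphi=\LL$ in $\Omega$ with $\varphi=u$ on $\partial\Omega$, and let $H$ be the oscillation of $\varphi$. Then
\[
|\{x\in\Omega:|u-\varphi|>t\}|\le H\,|\mu|(\Omega)/t\qquad\text{for }0<t<H .
\]
\end{Lemma}

\begin{proof}
We may assume $u=0$ on $\partial\Omega$. Put $\varepsilon=t/H$. The set in question is contained in the union of $E_+=\{u<(1+\varepsilon)\varphi\}$ and $E_-=\{u>(1-\varepsilon)\varphi\}$. Comparing subgradient images on these sets, we obtain $\M u(E_+)\ge(1+\varepsilon)^n|E_+|$ and $\M u(E_-)\le(1-\varepsilon)^n|E_-|$. Hence $\varepsilon|E_\pm|\le\mu_\pm(\Omega)$.
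\end{proof}

\begin{Lemma}\label{lem:local}
Let $\phi\in C^2(B_{2L})$ satisfy $0<D^2\phi\le\Lambda I$ and $|\det D^2\phi-1|\le\kappa\le\frac12$, where $\Lambda\ge1$. Let $B\subset B_L$ be a ball, and let $z$ be either $\phi-u$ or $u-\phi$. Assume $z\le0$ on $\partial B$ and $z\le L^2/2$ in $B$. For $t\ge0$, put $E_t:=\{x\in B:z>t\}$ and $R(t):=\rad E_t$.

If $R(t_0)\le r_1$, then, with $C=C(n,\Lambda)$,
\begin{align}
&R\big(t_0+C\tau(r)+C\kappa r_1^2\big)\le r\qquad\text{for all }r\ge r_0,\label{eq:loc1}\\
&\sup_Bz\le t_0+C\big(\tau(r_0)+r_0^2+\kappa r_1^2\big).\label{eq:loc2}
\end{align}
\end{Lemma}

\begin{proof}
\textbf{Step 1. Comparison of two levels.}
Suppose that $r\ge r_0$, $R(t)\le r$ and $E_{t+h}\ne\emptyset$, where $h=\Lambda\delta^2/2$ and $\delta>0$. Then $\delta\le L$. Put $N:=2(m(r)+\kappa r^n)\le3r^n$. We claim that
\begin{equation}\label{eq:two}
\delta\le C(n)r,\qquad R(t+h)^n\le R(t)^n-\delta R(t+h)^{n-1}+N .
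\end{equation}

First let $z=\phi-u$. Take $x\in E_{t+h}$ and $y\in B_\delta(x)$, and let $\ell$ be the tangent plane of $\phi$ at $y$. Then $u-\ell<-t$ at $x$, while $u-\ell=\phi-\ell-t\ge-t$ on $\partial E_t$. So $u-\ell$ has a minimum in $E_t$, and $\nabla\phi(y)\in\partial u(E_t)$. As $\nabla\phi$ is injective, $(1-\kappa)|E_{t+h}+B_\delta|\le\M u(E_t)$. By the Brunn-Minkowski inequality,
\[
(R(t+h)+\delta)^n\le R(t)^n+N ,
\]
which implies \eqref{eq:two}.

Next let $z=u-\phi$, and let $\ell$ be a supporting plane of $u$ at a point of $E_{t+h}$. The maximum of $\ell-\phi$ on $\overline B$ exceeds $t+h$, and $\ell-\phi\le t$ on $\overline B\setminus E_t$. Hence the maximum is attained at a point $y\in B$ with $\nabla\phi(y)=\nabla\ell$, and $D^2\phi\le\Lambda I$ gives $B_\delta(y)\subset E_t$. Thus $\partial u(E_{t+h})\subset\nabla\phi(Y)$, where $Y=\{y:B_\delta(y)\subset E_t\}$. By the Brunn-Minkowski inequality, $0\le\rad Y\le R(t)-\delta$. Therefore
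\[
R(t+h)^n\le(R(t)-\delta)^n+N ,
\]
which also implies \eqref{eq:two}.

\step{Step 2. Iteration.}
Choose $\delta=2^nNr^{1-n}$. As long as $R(t+h)>r/2$, \eqref{eq:two} shows that increasing $t$ by $h$ decreases $R^n$ by at least $N$. After at most $r^n/N+1\le4r^n/N$ steps, we have $R\le r/2$. The total increase in $t$ is at most $CNr^{2-n}$. Consequently,
\[
R(t)\le r\quad\Longrightarrow\quad R\big(t+Cm(r)r^{2-n}+C\kappa r^2\big)\le r/2 .
\]
Applying this successively to the radii $2^{-j}r_1$ that exceed a given $r\ge r_0$, and summing, we obtain \eqref{eq:loc1}. Finally, \eqref{eq:loc2} follows from \eqref{eq:loc1} and the first inequality in \eqref{eq:two}, both with $r=r_0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We use the following elementary fact twice. If $u$ is convex, $P\in\PP$, $u-P$ is bounded, and $|\{|u-P|>\eta\}|<\infty$ for all $\eta>0$, then $u-P\to0$ at infinity. Indeed, $u-P$ is Lipschitz.

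\begin{proof}[Proof of Theorem \ref{thm:comparison}]
\textbf{Step 1. Normalization on large sections.}
By \eqref{eq:finite}, $\M u\ne0$. The convex set $\{u^*<\infty\}$ therefore has an interior point. After subtracting an affine function and translating, we may assume that $u\ge u(0)=0$ and that the sets $\Omega_h=\{u<h\}$ are bounded. Let $\varphi_h$ solve $\M\varphi_h=\LL$ in $\Omega_h$ with $\varphi_h=h$ on $\partial\Omega_h$. As $h\to\infty$,
\[
R:=\rad\Omega_h\to\infty,\qquad \varepsilon:=m(R)R^{2-n}\to0 .
\]

By John's lemma, there is a unimodular linear map $T_h$ such that $T_h\Omega_h$ lies between concentric balls of radii $R/n$ and $nR$. We work in these coordinates, which does not change $m$, and write $\varphi=\varphi_h$. The oscillation $H$ of $\varphi$ is comparable to $R^2$. The Alexandrov estimate $\|u-\varphi\|_{L^\infty(\Omega_h)}\le C(n)(|\mu|(\Omega_h)|\Omega_h|)^{1/n}$ (see \cite[Section 2]{JTX}) and Lemma \ref{lem:weak} give
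\begin{equation}\label{eq:rough}
\|u-\varphi\|_{L^\infty(\Omega_h)}\le C\varepsilon^{\frac1n}R^{2-\frac2n},\qquad |\{|u-\varphi|>t\}|\le C\varepsilon R^n/t\quad(t>0)
\end{equation}
for large $h$. Since $u$ has its minimum at $0$, it follows that $h-\varphi(0)\ge H/2$ for large $h$. By Alexandrov's maximum principle, $\operatorname{dist}(0,\partial\Omega_h)\ge c(n)R$. The interior estimates for $\det D^2\varphi=1$ in normalized domains (see \cite{F}) then give
\[
C(n)^{-1}I\le D^2\varphi\le C(n)I\quad\text{in }B_{2L}\subset\Omega_h,\qquad L=c(n)R .
\]

\step{Step 2. A bound independent of $h$.}
Let $x_0$ maximize $(1-|x|/L)^{2n}|u-\varphi|$ on $\overline{B_L}$. Put $d=1-|x_0|/L$ and $M=\sigma(u-\varphi)(x_0)\ge0$, with $\sigma=\pm1$. Suppose that $d^{2n}M\ge1$. On $B=B_{dL/2}(x_0)$ we have $|u-\varphi|\le4^nM$. Define
\[
\phi=\varphi+\sigma\,4^nM\frac{|x-x_0|^2}{(dL/2)^2},\qquad z=\sigma(u-\phi).
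\]
Then $z(x_0)=M$, $z\le|u-\varphi|$, and $z\le0$ on $\partial B$. Since $d^{-2}\le M^{1/n}\le CR^{2/n}$, \eqref{eq:rough} gives $M/(dL)^2\le C\varepsilon^{1/n}$.

For large $h$, Lemma \ref{lem:local} thus applies with $\Lambda=\Lambda(n)$ and
\[
\kappa=\frac{CM}{(dL)^2},\qquad t_0=\frac M2,\qquad r_1^n=\frac{C\varepsilon R^n}M\le C\varepsilon R^nd^{2n}.
\]
Here $\kappa r_1^2\le C\varepsilon^{2/n}M$. From \eqref{eq:loc2} we get $M\le C(\tau(r_0)+r_0^2)$ for large $h$. Whether or not $d^{2n}M\ge1$, we conclude that
\begin{equation}\label{eq:K}
|u-\varphi|\le K\quad\text{in }\overline{B_{L/2}},
\end{equation}
with $K$ independent of $h$.

\step{Step 3. Proof of (i).}
Fix $\eta>0$ and $r\ge r_0$. For $\sigma=\pm1$, apply Lemma \ref{lem:local} on $B=B_{L/2}$ to $\phi=\varphi+4\sigma K|x|^2/L^2$ and $z=\sigma(u-\phi)$. We take $\kappa=CK/L^2$, $t_0=\eta$ and $r_1^n=C\varepsilon R^n/\eta$, so that $\kappa r_1^2\to0$. For large $h$, \eqref{eq:loc1} yields
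\begin{equation}\label{eq:measure}
\big|\{x\in B_{L/2}:\ |u-\varphi|>2\eta+C\tau(r)+4K|x|^2/L^2\}\big|\le2\omega_nr^n .
\end{equation}

We return to the original coordinates. The sets $\Omega_h$ exhaust $\R^n$ and $T_h\Omega_h\subset B_{2nR}$. Hence $|T_hx|/L\to0$ locally uniformly in $x$. By \eqref{eq:K}, a subsequence of $\varphi_h$ converges locally uniformly to an entire convex function $P$ with $\M P=\LL$ and $|u-P|\le K$. By the J\"orgens-Calabi-Pogorelov theorem, in Caffarelli's version for weak solutions (see \cite{CL,F}), $P\in\PP$. Fatou's lemma and \eqref{eq:measure} give
\[
|\{|u-P|>2\eta+C\tau(r)\}|\le2\omega_nr^n .
\]
Since $\eta$ and $\tau(r)$ can be taken arbitrarily small, $u-P\to0$ at infinity. The uniqueness of $P$ is clear.

\step{Step 4. Proof of (ii) and (iii) for $P-u$.}
By affine invariance we may assume $P=Q$. Take $v=Q-u$, and assume $\sup v>0$, since otherwise there is nothing to prove. Let $s$ be the inverse of $\rho(y)=(y^n+m_+(y))^{1/n}$, extended by $0$ on $[0,\rho(0)]$. If $X(F)\subset E$, then $F\subset\partial u(E)$ by \eqref{eq:X}. Hence $\rad F\le\rho(\rad E)$, which gives \eqref{eq:H}.

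The integral in Proposition \ref{prop:main}(a) is the area of
\[
\{(q,y):\max\{s(q),r\}<y<q\},
\]
which coincides up to a null set with $\{(q,y):y>r,\ y<q<\rho(y)\}$. It therefore equals $V_+(r)$. In particular $\Psi_0(0)=V_+(0)<\infty$, and the first inequality in \eqref{eq:comparison} follows.

If $\sup v=V_+(0)>0$, then $m_+>0$ on $(0,\infty)$ by concavity, so $s(q)<q$ for $q>0$. Part (c) gives $u^*=Q+\Psi_0(|\cdot-p_0|)$. We have $U_+^*=Q+\Psi_0$, because both sides have radial derivative $s$ and are asymptotic to $Q$. As \eqref{eq:psi} commutes with translations, $u=Q-V_+(|\cdot-p_0|)$.

\step{Step 5. Proof of (ii) and (iii) for $u-P$.}
Now take $v=Q-u^*$. It tends to $0$ at infinity, by \eqref{eq:psi} applied to $Q-u$. For this choice, $\psi=u-Q$ and $X=\nabla u$, and we may again assume $\sup v=\sup\psi>0$. If $F\subset G$ and $X(F)\subset E$, then
\[
|F|-\mu_-(F)\le\M u(F)\le|E| .
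\]
Thus \eqref{eq:H} holds with $s(q)=(q^n-m_-(q))^{1/n}$, which is non-decreasing by admissibility. Here $\Psi_0=V_-$. Proposition \ref{prop:main}(b) is the second inequality in \eqref{eq:comparison}, and dividing by $|B_r|$ and letting $r\to0$ gives $u-P\le V_-(0)$. If $\sup(u-Q)=V_-(0)>0$, part (c) gives $u=Q+V_-(|\cdot-p_0|)$.

Finally, the relevant profile of $U_\pm$ is $m_\pm$, so $U_\pm$ gives equality in the corresponding inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deviation}]
\textbf{Step 1. The inequality.}
We may assume \eqref{eq:finite}. Let $P$ be the asymptote of $u$. By Theorem \ref{thm:comparison}(ii), the polynomial $P+\frac12(V_-(0)-V_+(0))$ satisfies the required bound.

\step{Step 2. Optimality.}
As in \cite{JTX}, we move the positive and negative defects far apart. Let $(m_+,m_-)\ne(0,0)$ be admissible, and fix $L>0$. Put $m_\pm^L(r)=m_\pm(\min\{r,L\})$, and define $V_\pm^L$ by \eqref{eq:V}. Let $\nu_\pm$ be the radial measures with $\nu_\pm(\overline{B_r})=\omega_nm_\pm^L(r)$. They are supported in $\overline{B_L}$, and $\nu_-\le\LL$.

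By \cite[Theorem 1.4]{JTX}, for each finite non-zero signed measure $\nu\ge-\LL$ there is a unique convex solution of $\M u=\LL+\nu$ with $u-Q\to0$ at infinity. For $k>2L$, let $u_k=Q+w_k$ be the solution for $\nu=\nu_+-\nu_-(\cdot-ke_1)$. Its profiles are $m_\pm^L\le m_\pm$. By Theorem \ref{thm:comparison}(ii), $\|w_k\|_{L^\infty}$ and $|\{|w_k|>\eta\}|$ are bounded independently of $k$, for each $\eta>0$.

Hence any subsequence of $w_k$ has a further subsequence converging locally uniformly. Its limit $w$ tends to $0$ at infinity and satisfies $\M(Q+w)=\LL+\nu_+$. By the comparison principle, $w=-V_+^L$. Thus $w_k(0)\to-V_+^L(0)$. The same argument for $w_k(\cdot+ke_1)$ gives $w_k(ke_1)\to V_-^L(0)$.

An element of $\PP$ at finite distance from $u_k$ differs from $Q$ by a constant. Therefore
\[
\liminf_{k\to\infty}\ \inf_{P\in\PP}\|u_k-P\|_{L^\infty}=\frac12\liminf_{k\to\infty}\,(\sup w_k-\inf w_k)\ge\frac{V_+^L(0)+V_-^L(0)}2 .
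\]
Letting $L\to\infty$ and using monotone convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
Put $k=n/\theta>2$. The largest profiles allowed are $m_+=a_+^kr^{n-k}$ and $m_-=\min\{r^n,a_-^kr^{n-k}\}$, and they are admissible. For these profiles, an integration by parts and the substitution $y=(a_\pm/r)^k$ give
\[
V_+(0)=\frac{a_+^2}{2n}\int_0^\infty y^{-\frac2k}(1+y)^{\frac1n-1}\ud y,\qquad
V_-(0)=\frac{a_-^2}{2n}\int_0^1y^{-\frac2k}(1-y)^{\frac1n-1}\ud y .
\]
These are the stated Beta integrals. Theorem \ref{thm:comparison} gives the bounds, and $U_\pm$ attain them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lq}]
Let $Z_+=Q-W_1+d_{n,0}$ and $Z_-=W_1^*-Q+d_{n,0}$. These are the functions \eqref{eq:V} for the profiles $1$ and $\min\{r^n,1\}$, and they belong to $L^q$. Since $W_1^*$ is the Legendre transform of $W_1$, Young's inequality gives $Z_--Z_+=W_1+W_1^*-2Q>0$ away from the origin.

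Write $\mu_\pm(\R^n)=\omega_na_\pm^n$. Then $V_\pm\le a_\pm^2Z_\pm(\cdot/a_\pm)$, where the right-hand side is read as $0$ if $a_\pm=0$. The second inequality in \eqref{eq:comparison}, with $r=\rad\{u-P>t\}$, implies
\begin{equation}\label{eq:tail}
\int(u-P-t)_+\le\int\big(a_-^2Z_-(\cdot/a_-)-t\big)_+\qquad\text{for all }t>0 .
\end{equation}
We integrate against $q(q-1)t^{q-2}\ud t$, and use the first inequality in \eqref{eq:comparison} for $(P-u)_+$. As $a_+^n+a_-^n=a^n$,
\[
\|u-P\|_{L^q}^q\le\|Z_+\|_{L^q}^q\,a_+^{2q+n}+\|Z_-\|_{L^q}^q\,a_-^{2q+n}\le\|Z_-\|_{L^q}^q\,a^{2q+n}.
\]
Equality requires $a_+=0$ and equality in \eqref{eq:tail} for all $t$. Then $\sup(u-P)=d_{n,0}a^2$. This forces $V_-(0)=d_{n,0}a^2$ and $m_-=\min\{r^n,a^n\}$, so Theorem \ref{thm:comparison}(iii) identifies $u$ with $W_a^*$. The converse follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
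\textbf{Step 1. A perturbation of a radial solution.}
Let $f>0$ be smooth, radial and non-decreasing, constant near $0$, with $f<1$ in $B_1$ and $f=1$ outside. Let $U=Q+V$ be the radial convex solution of $\det D^2U=f$ with $V\to0$ at infinity, and put $\rho=U'$. Then $U$ is smooth and uniformly convex, and $V'<0$ for $r>0$. For $r\ge1$ we have $\rho^n=r^n-a^n$ with some $a\in(0,1)$, and hence $V''>0$ there.

Let $Y$ be a spherical harmonic with $-\Delta_{\mathbb S^{n-1}}Y=\Lambda Y$, $\Lambda>0$, normalized so that $Y^2$ has mean $1$. Fix $0\le h\in C_c^\infty(\frac14,\frac12)$ with $h\not\equiv0$. We solve
\begin{equation}\label{eq:pert}
\det D^2u_\varepsilon=f-\varepsilon h(r)Y
\end{equation}
for small $\varepsilon$. Denote by $C^{k,\alpha}_\beta$ the weighted H\"older space of functions decaying like $|x|^{-\beta}$, with one more power of decay for each derivative. The linearized operator $\mathscr L=\cof(D^2U)^{ij}\partial_{ij}$ is uniformly elliptic, and
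\[
\mathscr L(\xi(r)Y)=r^{1-n}\big[(\rho^{n-1}\xi')'-\Lambda\rho^{n-2}\rho'\xi/r\big]Y .
\]
Since $n\ge3$, the decaying radial solution of $\mathscr Lb=-(1+r^2)^{-5/4}$ is comparable to $(1+r)^{-1/2}$. With this barrier, the maximum principle and the Schauder estimates show that $\mathscr L:C^{2,\alpha}_{1/2}\to C^{0,\alpha}_{5/2}$ is an isomorphism.

The implicit function theorem now gives convex solutions of \eqref{eq:pert} depending smoothly on $\varepsilon$:
\[
u_\varepsilon=U+\varepsilon\,\xi(r)Y+\varepsilon^2\zeta+O(\varepsilon^3),
\]
where $\xi Y$, $\zeta$ and the remainder are taken in $C^{2,\alpha}_{1/2}$. They are smooth in $x$ by elliptic regularity. The first order term has this form because its other spherical modes are decaying solutions of the homogeneous equation. For small $\varepsilon$, the defect of $u_\varepsilon$ is non-positive, is supported in $\overline{B_1}$, and has mass $\omega_na^n$. So its function $V_-$ equals $V$ on $[1,\infty)$.

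\step{Step 2. The first order term.}
We have
\[
(\rho^{n-1}\xi')'-\Lambda\rho^{n-2}\rho'\xi/r=-r^{n-1}h,\qquad \xi(0)=\xi(\infty)=0 .
\]
By the maximum principle, $\xi>0$ on $(0,\infty)$. On $[1,\infty)$, the function $z=-\rho^{n-1}\xi'$ is strictly decreasing. It is positive there, since otherwise $\xi$ could not tend to $0$. On $[2,4]$, $z$ is comparable to $-\xi'$ and $-z'$ is comparable to $\Lambda\xi$, with constants independent of $\Lambda$. Therefore
\[
\xi(2)\ge cz(3)\ge c\Lambda\xi(4),\qquad
z(2)\le z(2+\delta)+C\Lambda\delta\,\xi(2)\le C(\delta^{-1}+\Lambda\delta)\,\xi(2)
\]
for $0<\delta\le1$. Taking $\delta=\Lambda^{-1/2}$, we find for large $\Lambda$ that
\begin{equation}\label{eq:xi}
\xi(4)\le\tfrac12\xi(2),\qquad|\xi'(2)|\le C\sqrt\Lambda\,\xi(2).
\end{equation}

\step{Step 3. The second order term.}
The integral $\int_{B_r}\det D^2u_\varepsilon$ does not depend on $\varepsilon$. Since the cofactor matrix is divergence free,
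\[
\int_{\partial B_r}\cof(D^2u_\varepsilon)\nabla\partial_\varepsilon u_\varepsilon\cdot\nu=0,
\]
where $\nu$ is the outer normal. We differentiate at $\varepsilon=0$ in a polar frame. With $\chi=\xi Y$, the derivative of the radial entry of the cofactor matrix is $(\rho/r)^{n-2}\big((n-1)\chi_r/r+\Delta_{\mathbb S^{n-1}}\chi/r^2\big)$. The derivative of its mixed entries is $-(\rho/r)^{n-2}\partial_r(\nabla_{\mathbb S^{n-1}}\chi/r)$. Writing a bar for spherical means, we obtain
\[
-2\rho\,\bar\zeta'=(n-1)(\xi')^2-\frac{2\Lambda}r\xi\xi'+\frac\Lambda{r^2}\xi^2 .
\]
For $r\ge1$ all three terms on the right are non-negative. We keep the middle one on $[2,4]$, where $r\rho\le16$, and use $\bar\zeta(\infty)=0$ and \eqref{eq:xi}:
\begin{equation}\label{eq:zeta}
\bar\zeta(2)\ge\frac\Lambda{32}\big(\xi(2)^2-\xi(4)^2\big)\ge\frac\Lambda{64}\xi(2)^2 .
\end{equation}

\step{Step 4. The level set.}
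For small $\varepsilon$, the set $\{u_\varepsilon-Q>V(2)\}$ is star-shaped, with radial function $2+\varepsilon r_1+\varepsilon^2r_2+o(\varepsilon^2)$. With all coefficients evaluated at $r=2$,
\[
V'r_1+\xi Y=0,\qquad V'r_2+\tfrac12V''r_1^2+\xi'Yr_1+\zeta=0 .
\]
Thus $\bar r_1=0$. Since $V''(2)>0$, \eqref{eq:xi} and \eqref{eq:zeta} give
\[
|V'|\,\bar r_2\ge\bar\zeta+\frac{\xi\xi'}{|V'|}\ge\Big(\frac\Lambda{64}-C\sqrt\Lambda\Big)\xi(2)^2 .
\]
Fix $\Lambda$ so large that the right-hand side is positive, and then take $\varepsilon\ne0$ small. The mean of the radial function exceeds $2$. By Jensen's inequality, $\rad\{u_\varepsilon-Q>V(2)\}>2$. Hence $(u_\varepsilon-Q)^\#(2)>V(2)=V_-(2)$.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{BLZ} J. Bao, H. Li and L. Zhang, \emph{Monge-Amp\`ere equation on exterior domains}, Calc. Var. Partial Differential Equations 52 (2015), 39--63.
\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.
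\bibitem{CL} L. Caffarelli and Y. Y. Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. 56 (2003), 549--583.
\bibitem{CGM} J. Candau-Tilh, M. Goldman and B. Merlet, \emph{An exterior optimal transport problem}, arXiv:2309.02806.
\bibitem{DMR} D. Duggal, J. Melbourne and C. Roberto, \emph{Rearrangements and infimum convolutions}, arXiv:2508.07983.
\bibitem{FV} V. Ferone and B. Volzone, \emph{Symmetrization for fractional elliptic problems: a direct approach}, Arch. Ration. Mech. Anal. 239 (2021), 1733--1770.
\bibitem{F} A. Figalli, \emph{The Monge-Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.
\bibitem{JTX0} T. Jin, X. Tu and J. Xiong, \emph{Extremal Alexandrov estimates: singularities, obstacles, and stability}, arXiv:2602.06468.
\bibitem{JTX} T. Jin, X. Tu and J. Xiong, \emph{Sharp global Alexandrov estimates and entire solutions of Monge-Amp\`ere equations}, arXiv:2602.06477.
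\bibitem{LB} Z. Liu and J. Bao, \emph{Asymptotic behavior of solutions to the Monge-Amp\`ere equations with slow convergence rate at infinity}, arXiv:2202.06461.
\bibitem{PS} A. Porricelli and F. Salerno, \emph{A quantitative Talenti comparison principle for the Monge-Amp\`ere equation}, arXiv:2611.41435.
\bibitem{T76} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.
\bibitem{T81} G. Talenti, \emph{Some estimates of solutions to Monge-Amp\`ere type equations in dimension two}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 8 (1981), 183--230.
\bibitem{Tso} K. Tso, \emph{On symmetrization and Hessian equations}, J. Analyse Math. 52 (1989), 94--106.
\end{thebibliography}

\end{document}
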